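\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ad}{{\rm ad}\,}
\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE The NBI Matrix Model beyond the Saddle Point:\\[.4cm]
Exact Critical Coupling and Euler Characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.2cm
\begin{abstract}
At a saddle point for the Yang-Mills field, the NBI matrix model of IIB
superstrings becomes a divergent Penner integral, whose analytic continuation
is critical at the coupling $t=1$. We treat the complete model, with all ten
Yang-Mills matrices and the fermions. For every matrix size $n\geq2$ we prove
that it converges absolutely if and only if ${\rm Re}\,t<t_c=11/2-9/(2n^2)$.
Without fermions $t_c=7/2-5/(2n^2)$. In particular the model exists at its
physical coupling, and the fluctuations cancel all Penner poles below $t_c$.
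The generating function of Euler characteristics of moduli space reappears as
an exact expectation value, with the scaling variable $n^2(t_c-t)$.
\end{abstract}
\end{titlepage}

Matrix models have been put forward as definitions of M theory \cite{bfss}
and, by Ishibashi, Kawai, Kitazawa and Tsuchiya (IKKT), of type IIB
superstrings \cite{ikkt}. Fayyazuddin, Makeenko, Olesen, Smith and Zarembo
\cite{nbi} added to the IKKT model a positive Hermitian matrix $Y$, which
represents the area element of the world sheet. With the fermions integrated
out, their non-Abelian Born-Infeld (NBI) model is
\begin{equation}
Z(t)=\int dA\int_{Y>0}dY\,{\cal P}(A)\,
\exp\Big[-n\,\Tr\Big(\frac{\alpha}{4}Y^{-1}X+\beta Y+t\ln Y\Big)\Big],
\label{Z}
\end{equation}
where $X=-\sum_{\mu,\nu}[A_\mu,A_\nu]^2$ and $\alpha,\beta>0$. The
$A_1,\dots,A_{10}$ are Hermitian $n\times n$ matrices, $n\geq2$. They and the
fermions are taken traceless, since the traces decouple. Up to a constant,
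${\cal P}$ is the Pfaffian of
\begin{equation}
M=1\otimes\ad A_1+i\sum_{\nu=2}^{10}\Gamma_\nu\otimes\ad A_\nu
\quad{\rm on}\quad{\mathbb C}^{16}\otimes sl(n),
\label{M}
\end{equation}
with $\Gamma_\nu$ the real symmetric Dirac matrices of $SO(9)$. It is
homogeneous of degree $8(n^2-1)$ and invariant under $SO(10)\times U(n)$
\cite{kns}, and $|{\cal P}|^2=|\det M|$. We label this model by $f=1$, and the
bosonic model ${\cal P}=1$ by $f=0$. The physical coupling is $t=1-1/(2n)$,
for which the $Y$-integral produces the square root action $\Tr\sqrt X$
\cite{nbi}.

Kristjansen and Olesen \cite{ko} evaluated (\ref{Z}) at a saddle point for
$A_\mu$ and dropped the fluctuations. They obtained the Penner model
\cite{penner}, which has to be defined by analytic continuation and is critical
at $t=1$. Since $n(1-t)=1/2$, they concluded that $n\to\infty$ is automatically
the double scaling limit \cite{dv} that generates the virtual Euler
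characteristics of moduli space. They left open what happens beyond the
saddle point.

Later work has dealt with the $Y$-integral in a {\it fixed} background $A_\mu$.
It was solved at large $n$ by Chekhov and Zarembo \cite{cz} and mapped to the
Kontsevich model by Ambj\o rn and Chekhov \cite{ac}. Refs.~\cite{xy,an} study
it as a KdV tau function, and ref.~\cite{asano} gives a Minkowskian version.
For the $A$-integral, Austing and Wheater \cite{aw} proved convergence at
$Y=1$. By monotonicity in $Y$ this makes (\ref{Z}) finite for $t<1/n$, which
does not include the physical coupling. To our knowledge it has not been shown
that the physical model exists for general $n$.

In this paper we find the critical coupling of (\ref{Z}) without any
approximation. Put
\begin{equation}
q=\frac52+2f,\qquad d=q(n^2-1),\qquad t_c=1+q-\frac{q}{n^2},\qquad
x=n^2(t_c-t).
\label{tc}
\end{equation}
We shall prove that {\sl for every $n\geq2$ the integral (\ref{Z}) converges
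absolutely if and only if ${\rm Re}\,t<t_c$, and that
\begin{equation}
Z(t)=(n\alpha/4)^{-d}\,(n\beta)^{-x}\,\Gamma(x)\,H(t),
\label{main}
\end{equation}
where $H$ is independent of $\alpha,\beta$ and holomorphic in the larger half
plane ${\rm Re}\,t<1+q$. For $f=0$, $H$ is positive on the real axis.} The
saddle point value $t_c=1$ corresponds to $q=0$. The true values tend to
$11/2$ with fermions and to $7/2$ without them.

The mechanism is that the $A$-integral repels the eigenvalues
$y_1\geq\dots\geq y_n$ of $Y$ from zero. In what follows $\|\cdot\|$ is the
operator norm, and the constants implied by $\lesssim$ and $O(\cdot)$ depend
only on $n$. Our basic estimate is that {\sl for all $Y>0$,
\begin{equation}
V(Y)\equiv\int_{X\leq Y}dA\,|{\cal P}|\;\lesssim\;
y_2^{\,d}\prod_{i=3}^n\Big(\frac{y_i}{y_2}\Big)^{p_i+1/(8n)},
\qquad p_i=(q-1)n+2i-1.
\label{V}
\end{equation}}
The case $Y=1$ is the ten-dimensional $SU(n)$ convergence theorem of
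ref.~\cite{aw}.

Let us first deduce (\ref{main}) from (\ref{V}). The measure $|{\cal P}|dA$
has degree $4d$ in $A$, and $X$ has degree four. Therefore $V$ and
$W(Y)=\int dA\,{\cal P}e^{-\Tr Y^{-1}X}$ are homogeneous of degree $d$, and
\begin{equation}
\int dA\,|{\cal P}|\,e^{-\Tr Y^{-1}X}
=\Gamma(d+1)\int_{\Tr Y^{-1}X\leq1}dA\,|{\cal P}|\leq\Gamma(d+1)V(Y).
\end{equation}
Integrating over $\Tr Y$ in (\ref{Z}) gives (\ref{main}), because
$n^2-n^2t+d=x$, with
\begin{equation}
H(t)=\int_{Y>0}dY\,\delta(\Tr Y-1)\,(\det Y)^{-nt}\,W(Y).
\label{H}
\end{equation}
Here $1/n\leq y_1\leq1$, and the squared Vandermonde determinant is at most
$\prod_iy_i^{2(n-i)}$. We have $2(n-i)+1-n(1+q)=-p_i$ and
$d-\sum_{i\geq2}p_i=(q-1)(n-1)$. Uniformly for ${\rm Re}\,t\leq1+q$, the
integral (\ref{H}) is thus dominated by a constant times
\begin{equation}
\int_{1\geq y_2\geq\dots\geq y_n>0}\ \prod_{i=2}^n\frac{dy_i}{y_i}\;
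y_2^{(q-1)(n-1)}\prod_{i=3}^n\Big(\frac{y_i}{y_2}\Big)^{1/(8n)}<\infty .
\end{equation}
This proves the convergence of $Z$ and the holomorphy of $H$. Positivity for
$f=0$ is evident from (\ref{H}).

For ${\rm Re}\,x\leq0$ the integral over $\Tr Y$ diverges at zero, so absolute
convergence fails unless ${\cal P}$ vanishes identically. To exclude this, let
$A_2,A_3,A_4$ be the $n$-dimensional irreducible generators of $su(2)$ and set
the other matrices to zero. Then $M$ is a direct sum of operators
$\pm i\,\vec\sigma\cdot\vec L$ with spins $\ell=1,\dots,n-1$, and the
eigenvalues $\ell$ and $-\ell-1$ of $\vec\sigma\cdot\vec L$ are not zero.

We now turn to the proof of (\ref{V}). As in ref.~\cite{aw}, we diagonalize one
matrix and decompose according to the gaps in its spectrum. Large gaps are the
flat directions treated there and in ref.~\cite{aikkt}. The new problem is to
control small gaps together with small eigenvalues of $Y$, on all scales at
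once. There are four steps: the choice of the matrix to diagonalize, a bound on
a volume, a bound on the Pfaffian, and a power counting.

\medskip
The first step uses rotational invariance. Call a pair $(A,B)$ of Hermitian
matrices $K$-regular if $A$ has simple eigenvalues $a_1<\dots<a_n$ and, in its
eigenbasis,
\begin{equation}
|B_{ij}|+|B_{ii}-B_{jj}|\leq K|a_i-a_j|\qquad(i\neq j).
\label{reg}
\end{equation}
We claim that {\sl for each $\eta>0$ there is a $K=K(n,\eta)$ such that, for
any $A$ with simple spectrum and any $B$, the pair $(A+zB,B)$ is $K$-regular
for all $z\in[-1,1]$ outside a set of measure $\eta$.}

We use three standard facts \cite{bcr}. Sets defined from polynomial
inequalities with quantifiers are semi-algebraic. In a semi-algebraic family of
subsets of the line the number of components is bounded. A semi-algebraic
function of one variable grows at most like a power.

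The spectrum of $A+zB$ is simple except at finitely many $z$. Away from these
points the eigenvalues $a_i(z)$ and eigenprojections $\Pi_i(z)$ are smooth, and
perturbation theory gives $a_i'=B_{ii}$ and
$|B_{ij}|/|a_i-a_j|\leq\|\Pi_i'\|$. It therefore suffices to show that the
measure of $\{z:|\phi'(z)|>K\}$ tends to zero as $K\to\infty$, uniformly in
$A,B$, in two cases: $\phi$ is the real or imaginary part of an entry of
$\Pi_i$, or $\phi=\ln|a_i-a_j|$.

In both cases $\phi'$ is semi-algebraic in $(A,B,z)$. The set is thus a union
of a bounded number of intervals, on each of which $\phi$ is monotonic. In the
first case $|\phi|\leq1$, so each has length at most $2/K$. In the second case,
suppose that closed intervals of some fixed length $\ell>0$ occur for all $K$.
Let $\Phi(K)$ be the infimum, over all $A,B$ and all such intervals, of the
ratio of the larger to the smaller endpoint value of $|a_i-a_j|$. Then $\Phi$
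is finite and semi-algebraic, while $\Phi(K)\geq e^{K\ell}$. This contradiction
proves the claim.

A rotation by $\theta$ in the $(1,\nu)$ plane takes $(A,B)=(A_1,A_\nu)$ to
\[
\cos\theta\,\big(A+zB,\ (1+z^2)B-z(A+zB)\big),\qquad z=\tan\theta .
\]
For $|z|\leq1$ this pair is $(2K+1)$-regular if $(A+zB,B)$ is $K$-regular. The
measure defining $V$, restricted to a large ball, is finite and rotation
invariant. Averaging over $|\theta|\leq\pi/4$ shows that $(A_1,A_\nu)$ fails to
be $(2K+1)$-regular on at most a fraction $\eta$ of it. We take $\eta=1/18$ and
let the ball grow. At the cost of a factor two in $V$, we may then impose
(\ref{reg}), with a constant depending only on $n$, on all nine pairs
$(A_1,A_\nu)$.

\medskip
The second step bounds the volume available to $A_2,\dots,A_{10}$. By
homogeneity we set $y_2=1$. Define
\begin{equation}
\tau_i=\min(1,y_i)^{1/4},\qquad r(u)=\#\{i:\tau_i>u\}.
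\end{equation}
Then $r(u)\geq2$ for $u<1$, and $r(u)=0$ for $u\geq1$. The condition $X\leq Y$
gives $F_\nu^2\leq Y$ for $F_\nu=i[A_1,A_\nu]$. In the eigenbasis of $Y$ this
implies $|(F_\nu)_{ij}|^2\leq\min(y_i,y_j)$, and then $|(F_\nu)_{11}|\leq n$
because $F_\nu$ is traceless. Hence
\begin{equation}
\|\Theta^{-1}F_\nu\|\lesssim1,\qquad\nu=2,\dots,10,
\label{Theta}
\end{equation}
where $\Theta=\min(1,Y)^{1/2}$ has the eigenvalues $\tau_i^2$.

We now pass to the eigenbasis of $A_1$. Let $b_l=a_{l+1}-a_l$ be the gaps, and
let $\delta_{ij}$ be the largest gap between $a_i$ and $a_j$, with
$\delta_{ii}=0$. Then $\delta_{ij}\leq|a_i-a_j|\leq n\delta_{ij}$ and
\begin{equation}
dA_1\lesssim dU\prod_l db_l\prod_{i<j}\delta_{ij}^2,
\label{weyl}
\end{equation}
with $U$ the diagonalizing unitary matrix. The condition $\delta_{ij}\leq u$ is
an equivalence relation. We call its classes the clusters at scale $u$, and
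denote their sizes by $\kappa$.

For fixed $b$ and $U$, let ${\cal R}$ be the set of $(A_2,\dots,A_{10})$
satisfying (\ref{reg}) and (\ref{Theta}). Then {\sl there is a permutation
$\pi$, depending on $U$ and $Y$, such that
\begin{equation}
{\rm vol}\,{\cal R}\lesssim\prod_lb_l^9\prod_{i<j}\delta_{ij}^{-18}
\min(\delta_{ij},\tau_{\pi(i)},\tau_{\pi(j)})^{36}.
\label{vol}
\end{equation}}
To see this, perform the Cholesky factorization of $\Theta^2$, always choosing
the largest remaining diagonal entry as pivot. Number the basis, for this
paragraph only, in the order of the pivots. Then $\Theta^2=LD^2L^\dagger$, where
$D$ is diagonal with decreasing entries and $L$ is lower triangular with
$L_{ii}=1$ and $|L_{ij}|\leq1$. Thus $\|L^{-1}\|\lesssim1$, and
$D_i\lesssim\tau_i^2$ by the min-max principle. By (\ref{Theta}), the Hermitian
matrix $F'=L^{-1}F_\nu(L^{-1})^\dagger$ satisfies $\|D^{-1}F'\|\lesssim1$, so
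$|F'_{ij}|\lesssim\min(\tau_i,\tau_j)^2$. Now $F'_{ij}$ equals $(F_\nu)_{ij}$
plus a combination of entries with a smaller sum of indices, and
$(F_\nu)_{ij}=i(a_i-a_j)(A_\nu)_{ij}$. Given the off-diagonal entries with a
smaller sum of indices, $(A_\nu)_{ij}$ is therefore confined to a disc of
radius $O(\min(\tau_i,\tau_j)^2/\delta_{ij})$. By (\ref{reg}) it also lies in a
disc of radius $O(\delta_{ij})$. Using the smaller disc for each entry gives
the second product in (\ref{vol}).

The first product comes from the traceless diagonal parts, whose successive
differences are $O(b_l)$ by (\ref{reg}).

\medskip
The third step is needed only for $f=1$. With $(c)_+=\max(c,0)$, we shall show
that {\sl everywhere on ${\cal R}$,
\begin{equation}
|{\cal P}|\lesssim
\frac{\prod_{i<j}\max(1,\delta_{ij})^{16}}{\prod_l\max(1,b_l)^{24}}\,
\exp\Big[-8\int_0^1\frac{du}{u}\sum_{\rm clusters}
\big(\kappa^2-\kappa\,r(u)-1\big)_+\Big].
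\label{pf}
\end{equation}}
The power $24$ is familiar from the long distance expansion of
ref.~\cite{aikkt}. The exponential counts light fermions inside the clusters.
It rests on the fact that a commutator of rank $2\rho$ can lift only $\rho$
light modes, in the following sense.

{\sl Let $u>0$, and let
\[
\Lambda=\begin{pmatrix}\Lambda_0&0\\0&\Lambda_1\end{pmatrix},\qquad
B=\begin{pmatrix}B_0&h\\h^\dagger&B_1\end{pmatrix}
\]
be Hermitian, with upper block of size $m$. Assume that
\begin{equation}
\|\Lambda_0\|+\|B_0\|\lesssim u,\qquad\|\Lambda_1^{-1}\|\leq1/u,\qquad
\|h\Lambda_1^{-1}\|\lesssim1,
\label{hyp}
\end{equation}
and that $[\Lambda,B]$ is within $O(u^2)$ of a matrix of rank at most $2\rho$.
Then
\begin{equation}
\|\Lambda v\|+\|Bv\|\lesssim u\|v\|
\label{light}
\end{equation}
on a subspace of dimension at least $m-\rho$.}

If the lower block is absent this is clear. Otherwise put
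$S=\Lambda_1^{-1}B_1$ and $R=(1+S^\dagger S)^{-1/2}$, so that $\|R\|\leq1$ and
$\|SR\|\leq1$. The matrix $J={\rm diag}(1/u,\Lambda_1^{-1}R)$ has norm at most
$1/u$, and
\[
J^\dagger[\Lambda,B]J=
\begin{pmatrix}[\Lambda_0,B_0]/u^2&(\Lambda_0h\Lambda_1^{-1}-h)R/u\\
-R(\Lambda_0h\Lambda_1^{-1}-h)^\dagger/u&R(S^\dagger-S)R\end{pmatrix}
=\frac1u\begin{pmatrix}0&-hR\\Rh^\dagger&0\end{pmatrix}+O(1).
\]
The left hand side is within $O(1)$ of a matrix of rank at most $2\rho$. Each
singular value of $hR$ occurs twice in the last matrix, so all but $\rho$ of
them are $O(u)$. Hence $\|Rh^\dagger\xi\|\lesssim u\|\xi\|$ on a subspace of
${\mathbb C}^m$ of codimension at most $\rho$. For $\xi$ in this subspace put
$\xi'=-SR^2h^\dagger\xi$, so that $\|\xi'\|\lesssim u\|\xi\|$, and
$v=(\xi,\Lambda_1^{-1}\xi')$. Since $1-S^\dagger SR^2=R^2$,
\[
\Lambda v=(\Lambda_0\xi,\ \xi'),\qquad
Bv=(B_0\xi+h\Lambda_1^{-1}\xi',\ R^2h^\dagger\xi).
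\]
All components are $O(u\|\xi\|)$ and $\|v\|\geq\|\xi\|$, which proves
(\ref{light}).

To derive (\ref{pf}), extend $M$ from $sl(n)$ to all $n\times n$ matrices. It
annihilates ${\mathbb C}^{16}\otimes1$. Up to a constant, $|\det M|$ is therefore
the volume spanned by the vectors $M(\chi\otimes E_{ij})$, where $\chi$ runs
through an orthonormal spinor basis and $E_{ij}$ through the matrix units other
than $E_{nn}$. For each $l$ with $b_l>1$ we replace $E_{ll}$ in this list by
$Q=E_{11}+\dots+E_{ll}$, which does not change the volume.

Fix such an $l$. Let ${\cal V}_\pm$ be the spaces of spinor valued matrices
supported in the two off-diagonal blocks defined by $Q$. The off-diagonal
blocks of $A_\nu$ are $O(1/b_l)$, since $\|F_\nu\|\lesssim1$. So
$M(\chi\otimes Q)$ lies in ${\cal V}_+\oplus{\cal V}_-$ and is $O(1/b_l)$. The
operator $M$ has no matrix elements between ${\cal V}_+$ and ${\cal V}_-$. On each
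of them its Hermitian part $\ad A_1$ is definite and at least $b_l$ in
modulus, so the compression of $M$ to ${\cal V}_+\oplus{\cal V}_-$ has an inverse
of norm at most $1/b_l$. We can thus choose
$\zeta\in{\cal V}_+\oplus{\cal V}_-$, of size $O(b_l^{-2})$, such that
$M(\chi\otimes Q+\zeta)$ is block diagonal. What remains consists of products
of $\zeta$ with off-diagonal blocks of the $A_\nu$, and is $O(b_l^{-3})$.
Adding $\zeta$ does not change the volume either.

Let ${\cal S}$ be the set of pairs $(i,j)$ for which $E_{ij}$ is still in the
list. For a matrix $T$, let $N(T)$ be the largest modulus of a minor of $T$,
the empty minor being $1$. For any positive weights $w_{ij}$, regarded as a
diagonal operator $w$, the inequality of Hadamard and the formula of
Cauchy and Binet give
\begin{equation}
|\det M|\lesssim\prod_l\max(1,b_l)^{-48}\prod_{(i,j)\in{\cal S}}w_{ij}^{16}
\;N(Mw^{-1}).
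\label{had}
\end{equation}
The function $N$ is multiplicative on direct sums and is comparable to
$\det(1+T^\dagger T)^{1/2}$. Laplace expansion shows that
$N(T+T')\lesssim N(T)N(T')$.

Let $\kappa_j(u)$ be the size of the cluster containing $j$. We choose
\begin{equation}
w_{ij}=\max(\delta_{ij},u_j),\qquad
u_j=\inf\{u>0:\kappa_j(u)>r(u)\}\in(0,1].
\end{equation}
The difference $\kappa_j-r$ is nondecreasing in $u$, and $\kappa_i=\kappa_j$
for $u\geq\delta_{ij}$. Hence $u_i=u_j$ whenever one of them exceeds
$\delta_{ij}$, and so $w_{ij}=w_{ji}$. A cluster at a scale $u<1$ has at least
$\kappa^2-1$ of its pairs in ${\cal S}$, since only the diagonal pair of its last
index can be missing. Using $\min(1,c)=\exp(-\int_0^1{\bf 1}_{c\leq u}\,du/u)$,
we find
\begin{equation}
\prod_{\cal S}w_{ij}\leq\prod_{i<j}\max(1,\delta_{ij})^2\,
\exp\Big[-\int_0^1\frac{du}{u}\sum_{\kappa>r}(\kappa^2-1)\Big],
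\label{w}
\end{equation}
where the sum runs over the clusters with $\kappa>r(u)$.

It remains to estimate $N(Mw^{-1})$. By (\ref{reg}),
\[
[A_\nu,E_{ij}]=\big(A_\nu-(A_\nu)_{jj}\big)E_{ij}
-E_{ij}\big(A_\nu-(A_\nu)_{ii}\big)+O(\delta_{ij})E_{ij},
\]
and $[A_1,E_{ij}]=O(\delta_{ij})E_{ij}$. Thus $Mw^{-1}$ is the sum of a bounded
operator, one acting within each column, and one acting within each row. On
column $j$ the second of these is $iB^{(j)}w_j^{-1}$, where
\[
B^{(j)}=\sum_\nu\Gamma_\nu\otimes\big(A_\nu-(A_\nu)_{jj}\big),\qquad
w_j=1\otimes{\rm diag}(w_{1j},\dots,w_{nj}).
\]
Because $w_{ij}=w_{ji}$, the row operators have the same form up to sign, with
$A_\nu$ transposed. The transposed matrices satisfy (\ref{reg}), and
(\ref{Theta}) with $\Theta^T$. It is therefore enough to treat the columns.

For $u\geq u_j$ we apply (\ref{light}) to $\Lambda=1\otimes(A_1-a_j)$ and
$B=B^{(j)}$. The upper block is the cluster of $j$, so $m=16\kappa_j(u)$. The
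conditions (\ref{hyp}) follow from (\ref{reg}), since
$\delta_{il}=\delta_{jl}>u$ for $i$ inside and $l$ outside the cluster. If
$\Pi$ projects onto the eigenvalues of $\Theta$ above $u^2$, then $\Pi$ has rank
$r(u)$, and $F_\nu=\Pi F_\nu+O(u^2)$ by (\ref{Theta}). As
$i[\Lambda,B]=\sum_\nu\Gamma_\nu\otimes F_\nu$, we may take $\rho=8r(u)$.

Moreover $\|w_jv\|\leq\|\Lambda v\|+u\|v\|$. So there is a $C=C(n)$ such that
$(w_j^2+B^2)^{1/2}$ has at least $16\kappa_j(u)-8r(u)$ eigenvalues
$\lambda\leq Cu$. The number of eigenvalues $\omega\leq u$ of $w_j$ is
$16\kappa_j(u)$ for $u\geq u_j$, and zero for $u<u_j$. Consequently
\begin{align}
\ln N(B^{(j)}w_j^{-1})&=\ln\frac{\det(w_j^2+B^2)^{1/2}}{\det w_j}+O(1)
\nonumber\\
&=\int_0^\infty\frac{du}{u}\big(\#\{\omega\leq u\}-\#\{\lambda\leq Cu\}\big)+O(1)
\leq8\int_{u_j}^1\frac{du}{u}\,r(u)+O(1).
\end{align}
Multiplying over all columns and rows gives
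$N(Mw^{-1})\lesssim\exp(16\int_0^1\sum_{\kappa>r}\kappa r\,du/u)$. We insert
this and (\ref{w}) in (\ref{had}) and take the square root. The result is
(\ref{pf}).

\medskip
The fourth step is the power counting. From (\ref{weyl}), (\ref{vol}) and
(\ref{pf}),
\begin{equation}
V(Y)\lesssim\sum_\pi\int\prod_l\frac{db_l}{b_l}\max(1,b_l)^{-6-8f}\;
\exp\Big[-\int_0^1\frac{du}{u}\,{\cal E}(u)\Big].
\label{count}
\end{equation}
The power of a large gap is $10-24$ for $f=1$. For $f=0$ we have kept only the
neighbouring pairs in $\prod\max(1,\delta_{ij})^{-16}$, which gives $10-16$.

To write down ${\cal E}$, fix $u<1$ and put $r=r(u)$, $k=n-r$. For each cluster
let $s$ be the number of its indices $i$ with $\tau_{\pi(i)}>u$. Then
$0\leq s\leq\min(\kappa,r)$ and $\sum(\kappa-s)=k$. There are $\sum(\kappa-1)$
gaps $b_l\leq u$, and $\frac12\sum\kappa(\kappa-1)$ pairs with
$\delta_{ij}\leq u$. The minimum in (\ref{vol}) is at most $u$ for
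$\frac12k(n+r-1)+\frac12\sum s(s-1)$ pairs. Hence
\[
{\cal E}=18k(n+r-1)+\sum_{\rm clusters}\Big[18s(s-1)+(10-8\kappa)(\kappa-1)
+8f(\kappa^2-\kappa r-1)_+\Big].
\]
Since $\sum_{i>r}p_i=k(qn+r)$, this can be written as
\begin{gather}
{\cal E}=4\sum_{i>r}p_i+\sum_{\rm clusters}e,\\
e=\big[8(1-f)n+14r\big](\kappa-s)+18s^2-8\kappa^2-10+8f(\kappa^2-\kappa r-1)_+ .
\nonumber
\end{gather}

We claim that {\sl the integer $e$ vanishes for $\kappa=s=1$ and is positive in
every other case.} Recall that $r\geq2$. For $\kappa=1$, substitution gives
$e=0$ if $s=1$ and $e\geq14r-18>0$ if $s=0$. For $\kappa\geq2$ and $f=0$ we use
$n\geq\kappa$ and $s\leq r$, and get
\[
e\geq(14r-8s)(\kappa-s)+10s^2-10\geq12(\kappa-s)+10s^2-10>0.
\]
For $\kappa\geq2$ and $f=1$ we use $6c^2-14cs+18s^2\geq3c^2$, valid for all real
$c$ and $s$, and get
\begin{align*}
\kappa\leq r:&\qquad e\geq6\kappa^2-14\kappa s+18s^2-10\geq3\kappa^2-10>0,\\
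\kappa>r:&\qquad e=6\kappa r-14rs+18s^2-18\geq3r^2+6r-18>0.
\end{align*}
This proves the claim.

Thus $\sum e\geq1$ as soon as some $\tau_i$ or some $b_l$ is at most $u$. There
are fewer than $2n$ of these numbers, so
\[
{\cal E}(u)\geq\sum_{i:\,\tau_i\leq u}\Big(4p_i+\frac1{2n}\Big)
+\frac1{2n}\,\#\{l:b_l\leq u\}.
\]
Carrying out the $u$-integral in (\ref{count}), we arrive at
\begin{equation}
V(Y)\lesssim\prod_{i=3}^n\tau_i^{4p_i+1/(2n)}\;
\prod_{l=1}^{n-1}\int_0^\infty\frac{db_l}{b_l}
\min\big(b_l^{1/(2n)},\,b_l^{-6-8f}\big).
\label{last}
\end{equation}
The integrals are finite, and $\tau_i^4=y_i$ for $i\geq3$. This completes the
proof of (\ref{V}), and with it that of (\ref{main}).

\medskip
The case $n=2$ provides a check. There $X$ is proportional to the unit matrix,
so $W\propto(1/y_1+1/y_2)^{-d}$ with $d=3q$, and (\ref{H}) is a beta integral,
\begin{equation}
H(t)={\rm const}\cdot16^{\,t}\,\frac{\Gamma(3q+1-2t)}{\Gamma(3q+5/2-2t)}.
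\end{equation}
Its first pole, at $t=(3q+1)/2$, lies beyond $1+q$, as it should.

We can now compare with the saddle point. In ref.~\cite{ko} the term containing
$X$ is replaced by a shift $\beta\to\beta'$, and what is left is the Penner
integral
\begin{equation}
Z_{\rm P}\propto(n\beta')^{-n\mu}\prod_{j=1}^n\Gamma(j-nt)
=\pm(n\beta')^{-n\mu}\Big(\frac{\pi}{\sin\pi\mu}\Big)^n
\frac{G(1-\mu)}{G(n+1-\mu)},
\label{pen}
\end{equation}
where $\mu=n(1-t)$ and $G$ is the Barnes function (see e.g.\ ref.~\cite{amm}).
At fixed $\mu$, $\ln G(n+1-\mu)$ is a quadratic polynomial in $\mu$ up to
$o(1)$. Discarding this and the elementary factors leaves $G(1-\mu)$. The Euler
characteristics \cite{hz} come from the asymptotic series \cite{dv}
\begin{equation}
{\cal F}(x)\equiv\ln G(1+x)\sim{\cal F}_0(x)+{\cal F}_1(x)
+\sum_{g\geq2}\frac{B_{2g}}{2g(2g-2)}\,x^{2-2g},
\label{F}
\end{equation}
in which $B_{2g}$ are the Bernoulli numbers and ${\cal F}_0,{\cal F}_1$ collect
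the terms that do not decay.

The function $Z_{\rm P}$ has a pole of order $\min(j,n)$ at each point $t=j/n$,
$j\geq1$, whereas $Z$ is holomorphic for ${\rm Re}\,t<t_c$. Therefore {\sl the
fluctuation factor $Z/Z_{\rm P}$ cancels every Penner pole below $t_c$, and in
particular vanishes to order at least $n$ at $t=1$.} It cannot be treated as
sub-dominant. In the bosonic model one also sees that $G(1-\mu)$ cannot be the
scaling limit of $Z$. Indeed, $G(1-\mu)$ has opposite signs at $\mu=-1/2$ and
$\mu=3/2$, while $Z$ and each of the discarded factors have equal signs there.

The argument that gave (\ref{main}) also gives the exact distribution of the
area ${\cal A}=n\beta\,\Tr Y$. For real $t<t_c$ with $Z(t)\neq0$, a condition
which is automatic for $f=0$, it is
\begin{equation}
\frac{1}{\Gamma(x)}\,{\cal A}^{x-1}e^{-{\cal A}}\,d{\cal A},
\qquad\mbox{so that}\qquad
\Big\langle\frac1n\Tr Y\Big\rangle=\frac{t_c-t}{\beta}.
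\label{area}
\end{equation}
At the physical coupling this mean tends to $q/\beta$, while the Penner value
$(1-t)/\beta'$ tends to zero. The two models thus differ already at leading
order in $n$.

The distribution (\ref{area}) depends on $n$ and $t$ only through $x$. It
therefore has a double scaling limit $n\to\infty$, $t\to t_c$ at fixed
$x=n^2(t_c-t)>0$, taken entirely inside the region of convergence. Let
$\psi=\Gamma'/\Gamma$. From (\ref{area}) we get
$\langle{\cal A}\ln{\cal A}\rangle=x\psi(1+x)$, and the Barnes function satisfies
${\cal F}'(x)=x\psi(1+x)-x+\frac12(\ln2\pi-1)$. Hence {\sl at every finite $n$,
\begin{equation}
\langle{\cal A}\ln{\cal A}-{\cal A}\rangle={\cal F}'(x)+\frac{1-\ln2\pi}{2}.
\label{euler}
\end{equation}}
For large $x$ the right hand side has the expansion
$x\ln x-x+\frac12+\sum_{g\geq1}\chi_{g,1}x^{1-2g}$, where
$\chi_{g,1}=-B_{2g}/(2g)$ is the virtual Euler characteristic of the moduli space
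of genus $g$ surfaces with one puncture \cite{hz}. Each further derivative adds
a puncture \cite{dv}. So the generating function of ref.~\cite{ko} does occur
in the complete model, but as an expectation value and with a different
variable. The physical coupling has $x=q(n^2-1)+n/2$, which does not stay
fixed. We stress that (\ref{euler}) is a consequence of the gamma distribution
alone, and we do not derive it from a cell decomposition of moduli space.

We close with three remarks. First, all entries of the $A_\mu$ are
$O(\max_lb_l)$ on ${\cal R}$. Eq.~(\ref{last}) therefore tolerates an insertion
of $(\sum_\mu\Tr A_\mu^2)^{p/2}$ with $0\leq p<6+8f$, the degree $d$ being
raised by $p/4$. With fermions, all polynomial correlators of degree less than
$14$ in $A_\mu$ and of any degree in $Y$ thus converge for ${\rm Re}\,t<t_c$.
This is the range established for the IKKT model in ref.~\cite{aw}. Second, the
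singularity at $t_c$ is exactly a simple pole for $f=0$. For $f=1$ it is at most
a simple pole, since we have not excluded that the phase of the Pfaffian makes
$H(t_c)$ vanish. Third, our constants depend on $n$. The results hold for each
$n$, but they do not establish a large-$n$ limit of the free energy, nor do they
exclude large-$n$ phase transitions below $t_c$. A version of (\ref{V}) with
controlled dependence on $n$ would be the natural starting point for these
questions.

\end{document}
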